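# When Can Separability of Unobservables Be Tested?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Most instrumental variable methods assume that the endogenous regressor and the unobservables enter the outcome additively. Existing nonparametric tests of this restriction first solve an ill-posed inverse problem, and they require completeness, limited ill-posedness, and smooth densities. We characterize when, and how accurately, separability can be tested without these conditions. For an arbitrary bounded class of structural functions, the minimax separation rate is the Rademacher complexity of the class plus $n^{-1/2}$, up to a factor $\log^3 n$. A uniformly consistent test exists if and only if the class is uniform Glivenko–Cantelli. The upper bound is attained by a permutation test that is valid in every sample and for every instrument. The lower bound already holds in a randomized trial with a control group, against alternatives that are far from all separable models. When the structural function is merely bounded and the density is smooth in the regressor, we find the sharp testable implications of separability and a nearly optimal test based on a convex program.

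## 1 Introduction

A separable instrumental variable (IV) model says that changing the regressor moves the outcome of every individual by the same amount. This restriction makes the nonparametric IV regression of Newey and Powell (2003) and Darolles et al. (2011) a causal object. Economic theory rarely implies it, so it matters whether data can refute it.

Babii and Florens (2017) posed this question for a model in which the instrument is independent of the unobservables. They estimate the IV regression by Tikhonov regularization and test whether its residuals are independent of the instrument. Their theory is pointwise. It needs an injective conditional expectation operator with polynomial smoothing, smooth densities, and an estimator converging faster than $n^{-1/4}$. Beyhum et al. (2022) test a single moment with the help of an auxiliary covariate, also after a regularized first step. Lu and White (2014) and Su, Tu, and Ullah (2015) work under conditional independence instead.

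These results leave open which conditions belong to the problem and which to the method. Completeness is itself untestable (Canay, Santos, and Shaikh, 2013), and under severe ill-posedness the structural function can be estimated only at a logarithmic rate (Chen and Reiss, 2011). Inference without completeness is available for conditional moment models (Santos, 2012; Chernozhukov, Newey, and Santos, 2023), and optimal rates are known for testing restrictions within the separable model (Breunig and Chen, 2024). To our knowledge, there is no optimality theory for testing separability itself.

In this paper, we provide one for every bounded class $\Psi$ of structural functions. Let $\rho_n$ be the smallest distance from separability that can be detected with $n$ observations, and let $\mathfrak R_n$ be the worst-case Rademacher complexity of $\Psi$. We prove that
$$
c\left(\frac{\mathfrak R_n}{\log^3 n}+\frac1{\sqrt n}\right)\le\rho_n\le C\left(\mathfrak R_n+\frac1{\sqrt n}\right),
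$$
with constants that do not depend on $\Psi$. Identification and ill-posedness therefore do not limit the test. Over a Sobolev ball with smoothness above half the dimension, the rate is $n^{-1/2}$ for every instrument. The complexity of $\Psi$ does limit it: no procedure does substantially better than estimating the dependence between residuals and instruments uniformly over the whole class.

The test rests on familiar ideas. Minimum distance from independence is studied by Brown and Wegkamp (2002). Inverting independence or permutation tests is used by Imbens and Rosenbaum (2005), Ding, Feller, and Miratrix (2016), and Saengkyongam et al. (2022). Our main contribution is the lower bound. It extracts a nearly exact cube from an arbitrary class, adapting an argument of Alon et al. (1997). It then builds exactly separable laws on this cube and hides them by moment matching, as in Lepski, Nemirovski, and Spokoiny (1999) and Cai and Low (2011). Related lower bounds appear in Niles-Weed and Rigollet (2022) for Wasserstein distances, in Gollakota, Klivans, and Kothari (2023) for testable learning, and in Blais, Ferreira Pinto, and Harms (2021) for testing Boolean classes. In the last problem, unlike ours, the complexity of the class does not by itself determine the sample size.

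We also ask what can be learned when the structural function has no smoothness. Independence leads to a nonlinear integral equation; see Dunker et al. (2014) and Loh (2023). With a continuous regressor, randomizing the structural function makes this equation linear without changing the closure of the model. This gives sharp testable inequalities and a second minimax theorem.

Section 2 introduces a distance from separability. Section 3 contains the test and the main theorem. Section 4 treats rough structural functions, and Section 5 concludes. Proofs are in the Appendix.

## 2 Separability and its testable content

### 2.1 Motivating examples

**Example 2.1 (Engel curves).** Let $Y$ be a budget share, $Z$ log expenditure, and $W$ log income. If $(Z,W)$ is Gaussian, the IV regression is severely ill-posed. If income is recorded in a few brackets, completeness fails. We would like a test that is valid in both cases.

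**Example 2.2 (Trial with a control group).** Let $W$ be a randomized binary assignment. Controls receive the dose $z_0$, and treated units choose their dose $Z$. If $Y-\psi(Z)$ has the same law in both arms for some $\psi$, then for every $\omega\in\mathbf R$
$$
\big|\mathbb E[e^{\mathrm i\omega Y}\mid W=0]\big|\le \mathbb E\Big[\big|\mathbb E[e^{\mathrm i\omega Y}\mid Z,W=1]\big|\;\Big|\;W=1\Big].\tag{1}
$$
This inequality does not involve $\psi$. Our lower bound shows that its violations are hard to detect.

### 2.2 A distance from separability

We observe $Y\in\mathbf R$, $Z\in\mathcal Z\subset\mathbf R^p$, and $W\in\mathbf R^q$, generated by
$$
Y=\Phi(Z,\varepsilon),\qquad \varepsilon\perp\!\!\!\perp W .
$$
The model is separable if $Y=\psi(Z)+g(\varepsilon)$. Put $U_\psi=Y-\psi(Z)$. A law $P$ of $(Y,Z,W)$ is compatible with a separable model with $\psi\in\Psi$ exactly when it belongs to
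$$
\mathcal S(\Psi)=\{P:\ U_\psi\perp\!\!\!\perp W\text{ for some }\psi\in\Psi\}.
$$
The function $\psi$ need not be unique. We measure dependence by
$$
D(P,\psi)=\sup_{w}\int\big|F_{U_\psi W}(u,w)-F_{U_\psi}(u)F_W(w)\big|\,\mathrm du,
$$
where $F$ denotes distribution functions under $P$, and we set
$$
D_\Psi(P)=\inf_{\psi\in\Psi}D(P,\psi),\qquad D_*(P)=\inf_{\psi\ \text{Borel}}D(P,\psi).
$$
Let $\mathcal A$ be the set of 1-Lipschitz functions $a:\mathbf R\to\mathbf R$ with $a(0)=0$.

**Proposition 2.1.** *(i) $D(P,\psi)=0$ if and only if $U_\psi\perp\!\!\!\perp W$.*

*(ii) If $Y=\psi(Z)+U+H$ with $U\perp\!\!\!\perp W$, then $\mathbb E|H|\ge D(P,\psi)$.*

*(iii) If $\mathbb E|U_\psi|<\infty$, then $D(P,\psi)=\sup_{w}\sup_{a\in\mathcal A}\mathrm{Cov}\big(a(U_\psi),\mathbf 1_{\{W\le w\}}\big)$.*

By (ii), any model that generates $P$ has an interaction $\Phi(Z,\varepsilon)-\psi(Z)-g(\varepsilon)$ of mean absolute size at least $D_*(P)$, whatever $\psi$ and $g$. By (iii), $D(P,\cdot)$ is Lipschitz on $L_1(P_Z)$. Hence, for $\Psi$ compact in $L_1(P_Z)$, we have $D_\Psi(P)>0$ whenever $P\notin\mathcal S(\Psi)$.

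Qualitative smoothness of $\psi$ is not enough for a valid test to have power. The next result is in the spirit of Shah and Peters (2020) and Gunsilius (2021).

**Proposition 2.2.** *Let $\mathcal Z=\mathbf R^p$, and suppose that under $P$ the law of $Z$ given $(Y,W)$ has a Lebesgue density. Then $P$ is a total variation limit of laws in $\mathcal S(C_c^\infty)$. Consequently, for any sample size, a test of level $\alpha$ on $\mathcal S(C_c^\infty)$ has power at most $\alpha$ against $P$.*

Some quantitative restriction is thus needed. We now determine which restrictions on $\Psi$ suffice.

## 3 Profiled independence test

### 3.1 Statistic and critical values

Fix $\alpha\in(0,1/2)$. Let $P_n$ be the empirical law of the sample, and let $P_n^\pi$ be that of $(Y_i,Z_i,W_{\pi(i)})_{i=1}^n$ for a permutation $\pi$. Let $c_n(\psi)$ be the smallest number exceeded by $D(P_n^\pi,\psi)$ for at most $\alpha\, n!$ permutations. We reject $\mathcal S(\Psi)$ when
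$$
T_n=\inf_{\psi\in\Psi}\big\{D(P_n,\psi)-c_n(\psi)\big\}>0 .
$$
That is, we reject when no member of $\Psi$ produces residuals that pass a permutation test of independence. There is no bandwidth, regularization parameter, or subsample size.

### 3.2 Minimax rate

**Assumption 3.1.** *(i) The observations are i.i.d. with law in $\mathcal P=\{P:\mathbb E Y^4\le M^4\}$, where $M\ge20$. The Borel set $\mathcal Z$ has at least two points. (ii) $\Psi$ is a nonempty class of Borel functions $\mathcal Z\to[-1,1]$. It has a countable subset such that each $\psi\in\Psi$ is the pointwise limit of a sequence from that subset.*

The numerical bounds fix the scale of $Y$, and the countable subset only ensures measurability. Nothing is assumed about the dependence between $Z$ and $W$, and no densities need exist. With $\sigma_i$ independent fair signs, put
$$
\mathfrak R_n=\sup_{z_1,\dots,z_n\in\mathcal Z}\mathbb E\sup_{\psi\in\Psi}\frac1n\sum_{i=1}^n\sigma_i\psi(z_i).
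$$
Let $\rho_n$ be the infimum of all $\rho>0$ for which some test has level $\alpha$ on $\mathcal P\cap\mathcal S(\Psi)$ and power at least $1-\alpha$ on $\{P\in\mathcal P:D_\Psi(P)\ge\rho\}$. Define $\rho_n^*$ in the same way with $D_*$ in place of $D_\Psi$. The second problem asks for power only against laws that are far from every separable model, so $\rho_n^*\le\rho_n$.

**Theorem 3.1.** *Suppose that Assumption 3.1 holds. There are constants $c,C>0$, depending only on $(\alpha,M,q)$, such that the following hold for all $n\ge2$.*

*(i) $\Pr(T_n>0)\le\alpha$ under every law in $\mathcal S(\Psi)$, and under every $P\in\mathcal P$*
$$
\Pr(T_n\le0)\le C\,\frac{\mathfrak R_n+n^{-1/2}}{D_\Psi(P)} .
$$

*(ii) The minimax rates satisfy*
$$
c\max\Big\{\frac{\mathfrak R_n}{\log^3n},\ \frac1{\sqrt n},\ \limsup_{N\to\infty}\mathfrak R_N\Big\}\le\rho_n^*\le\rho_n\le C\Big(\mathfrak R_n+\frac1{\sqrt n}\Big).
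$$

*(iii) The lower bound remains valid if $W$ is known to be complete for $Z$, and the alternatives are known to have $\Phi$ strictly increasing in a scalar $\varepsilon\perp\!\!\!\perp W$.*

The lower bound is proved in the design of Example 2.2, so it does not rely on an irrelevant or invalid instrument. Since it holds for $\rho_n^*$, it also does not rely on alternatives that are separable with a function just outside $\Psi$.

The idea is as follows. A complex class contains a large cube, on which the sign of $\psi$ around a center can be chosen freely at each dose. We place a small perturbation $\mu_i$ in the outcome distribution at each group of doses, so that the right side of (1) is proportional to the average of $|\mu_i|$. Under the null, $\psi$ follows the signs of the $\mu_i$. Under the alternative, the average of $|\mu_i|$ is too small for (1) to hold. Two priors with matching moments make these cases indistinguishable. The delicate point is that separability must hold exactly, while the control arm must reveal almost nothing about the signs.

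Recall that $\Psi$ is *uniform Glivenko–Cantelli* if sample means converge to expectations uniformly over $\Psi$ and over all laws of $Z$. This is equivalent to $\mathfrak R_n\to0$; see Dudley, Giné, and Zinn (1991) and Alon et al. (1997). Theorem 3.1 then answers the question in the title.

**Corollary 3.1.** *Under Assumption 3.1, $\rho_n\to0$ if and only if $\rho_n^*\to0$, if and only if $\Psi$ is uniform Glivenko–Cantelli.*

### 3.3 Structural classes

Standard bounds on $\mathfrak R_n$ give the following rates. Each class is restricted to functions bounded by one.

| Class $\Psi$ | Order of $\mathfrak R_n$ | Order of $\rho_n$ and $\rho_n^*$ |
|---|---|---|
| Ball in $H^s(\mathbf R^p)$, $s>p/2$ | $n^{-1/2}$ | $n^{-1/2}$ |
| Monotone functions on $\mathbf R$ | $n^{-1/2}$ | $n^{-1/2}$ |
| Hölder ball on $[0,1]^p$, $s<p/2$ | $n^{-s/p}$ | $n^{-s/p}$, up to $\log^3n$ |
| All functions of $d\le n$ treatment levels | $\sqrt{d/n}$ | $\sqrt{d/n}$, up to $\log^3n$ |
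| Continuous members of a ball in $H^s(\mathbf R^p)$, $s<p/2$ | $1$ | $1$ |

The first row covers both cases of Example 2.1. The fourth shows that testing for homogeneous effects of a $d$-valued treatment requires a sample size nearly linear in $d$. The order $\sqrt d$ familiar from goodness-of-fit testing does not suffice.

The radius of the ball need not be fixed in advance. For $s>p/2$, let $\hat R_n$ be the infimum of the radii of balls in $H^s$ that are not rejected. If the model is separable with $\|\psi\|_{H^s}\le R$, then $\hat R_n\le R$ with probability at least $1-\alpha$, for every $n$. If $P\in\mathcal P$ is not separable with any $\psi\in H^s$, then $\hat R_n\to\infty$ in probability, because these balls are compact in $L_1(P_Z)$.

## 4 Is a smooth structural function necessary?

Let $\mathcal B$ be the class of all Borel functions bounded by one. It has $\mathfrak R_n=1$ when $\mathcal Z$ is infinite, but smoothness of the observed law restores testability.

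**Assumption 4.1.** *$\mathcal Z=[0,1]^p$, $P\in\mathcal P$, and $P(\mathrm dy,\mathrm dz,\mathrm dw)=P_z(\mathrm dy,\mathrm dw)\,\mathrm dz$ for finite measures $P_z$. For every Borel $g$ with $|g(y,w)|\le1+|y|$, the function $z\mapsto P_zg$ has $\beta$-Hölder norm at most $L$, where $\beta>0$ and $L\ge6$.*

This is smoothness of the joint density in $z$ alone. Let $\mathcal G$ be the linear span of the functions $a(u)\{\mathbf 1_{\{\tilde w\le w\}}-F_W(w)\}$ of $(u,\tilde w)$, with $a$ bounded and Lipschitz and $w\in\mathbf R^q$.

**Proposition 4.1.** *Under Assumption 4.1, the following are equivalent:*

*(a) $D_{\mathcal B}(P)=0$;*

*(b) $P$ is a total variation limit of laws in $\mathcal S(\mathcal B)$;*

*(c) on an extended probability space, there is $V\in[-1,1]$ with $V\perp\!\!\!\perp(Y,W)\mid Z$ and $Y-V\perp\!\!\!\perp W$;*

*(d) for all $g\in\mathcal G$,*
$$
\mathbb E\Big[\min_{|v|\le1}\mathbb E\big[g(Y-v,W)\mid Z\big]\Big]\le0.\tag{2}
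$$

By (b), the inequalities (2) exhaust what any test can detect. Condition (c) is linear in the conditional law $\kappa(\mathrm dv|z)$ of $V$. Passing from $\kappa$ back to a function is a purification argument in the tradition of Dvoretzky, Wald, and Wolfowitz (1951).

Partition $\mathcal Z$ into cubes of side $h=1/\lceil n^{1/(2\beta+p)}\rceil$. Let $k_h$ be the kernel of the $L_2$ projection on piecewise polynomials of degree $\lfloor\beta\rfloor$. Define
$$
\hat D(\kappa)=\sup_{a\in\mathcal A,\,w}\frac1n\sum_{i=1}^n\big\{\mathbf 1_{\{W_i\le w\}}-\hat F_W(w)\big\}\iint a(Y_i-v)\,k_h(z,Z_i)\,\kappa(\mathrm dv|z)\,\mathrm dz ,
$$
where $\kappa$ is a Markov kernel into $[-1,1]$ and $\hat F_W$ is the empirical distribution function. The criterion is convex in $\kappa$.

**Theorem 4.1.** *Let $\tilde\rho_n$ be the minimax rate for testing $\mathcal S(\mathcal B)$ against $D_{\mathcal B}(P)\ge\rho$, among the laws satisfying Assumption 4.1. For all large $n$,*
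$$
\frac{c}{\log n}\,n^{-\beta/(2\beta+p)}\le\tilde\rho_n\le C\,n^{-\beta/(2\beta+p)},
$$
*where the constants depend only on $(\alpha,M,q,p,\beta,L)$. The upper bound is attained by rejecting when $\inf_\kappa\hat D(\kappa)$ exceeds a suitable constant times $h^\beta$.*

This rate also does not involve the degree of ill-posedness, and it approaches $n^{-1/2}$ as the density becomes smoother.

## 5 Conclusions

Whether separability can be tested is decided by the complexity of the structural class or, for rough structural functions, by the smoothness of the observed law. Completeness and restrictions on ill-posedness are not needed.

Several questions remain open. We have not determined the exact logarithmic factors, and our rates are worst-case, so particular designs may be easier. The permutation test may be conservative and requires a nonconvex minimization, although any lower bound on $T_n$ gives a valid test. We have not studied its numerical performance.

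---

# Appendix: Additional results and proofs

**Notation.** The constants $c,C$ may change between lines. We write $\|\cdot\|_{\rm TV}$ for the total variation distance and $\phi$ for the standard normal density, and we set $\mathrm{sgn}(0)=1$. The variable $G$ is standard normal and independent of everything else. Scalar instruments are embedded in $\mathbf R^q$ by adding zeros. We put $\tau=(1-2\alpha)/16$.

All lower bounds use the following observation. Take a prior on null laws, and a second prior giving probability at least $1-2\tau$ to alternatives. Suppose that the two mixtures of $n$-fold products are within $8\tau$ in total variation. Then no test has level $\alpha$ and power $1-\alpha$, since otherwise $1-\alpha-2\tau\le\alpha+8\tau$.

## A.1 Cubes in function classes

Fix $z_0\in\mathcal Z$. For $0<\delta\le\gamma/3$ and $\gamma\le4$, we say that $\Psi$ has a *$(d,\gamma,\delta)$-cube* if there are points $z_j$ and numbers $r_j\in[-3,3]$ and $x_j\in[2/3,4/3]$, $j\le d$, with the following property. For every $s\in\{\pm1\}^d$, some $\psi_s\in\Psi$ satisfies
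$$
|\psi_s(z_j)-\psi_s(z_0)-r_j-\gamma x_js_j|\le\delta,\qquad j\le d .
$$
Necessarily $z_j\ne z_0$.

Given $N\ge2$ points $z_1,\dots,z_N$, let $\mathcal V=\{(\psi(z_i)-\psi(z_0))_{i\le N}:\psi\in\Psi\}\subset[-2,2]^N$. Let $\mathcal N(\eta)$ be the largest size of a subset of $\mathcal V$ whose elements differ by more than $\eta$ in the maximum norm.

**Lemma A.1.** *If $\mathcal N(\eta)\ge2$ and $0<\delta\le\eta/8$, then $\Psi$ has a $(d,\gamma,\delta)$-cube with $d\le N$, $\gamma\ge3\eta/8$, and*
$$
\gamma^2d\ge c\,\eta^2\,\frac{\log\mathcal N(\eta)}{\log^2(N/\delta)} .
$$

*Proof.* Note that $\eta<4$. Round a largest separated subset to the grid $\delta\mathbf Z$. Any two rounded vectors differ by at least $\eta/2$ in some coordinate.

A *triple* is a coordinate together with two grid values, within the range of the rounded vectors, that are at least $\eta/2$ apart. There are at most $Q=N(4/\delta+2)^2$ triples. A *pattern* is a possibly empty set of triples with distinct coordinates. A family of vectors *realizes* a pattern if every choice of one value from each triple agrees with some member of the family.

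We claim that any family of at least $(3Q)^k$ of the rounded vectors realizes at least $2^k$ patterns. For $k=0$, use the empty pattern. For $k\ge1$, form at least $(3Q)^k/3$ disjoint pairs, and assign to each pair a triple that separates it. Some triple, with coordinate $j$, is assigned to at least $(3Q)^{k-1}$ pairs. This gives two subfamilies of at least that size, each constant in coordinate $j$. By induction, each realizes at least $2^{k-1}$ patterns, none of which involves $j$. The whole family realizes all of these. It also realizes every pattern common to both subfamilies, enlarged by the triple. The total is at least $2^k$, which proves the claim.

Let $d_0\ge1$ be the size of a largest realized pattern. At most $(3Q)^{d_0}$ patterns have size at most $d_0$. Taking $k=\lfloor\log\mathcal N(\eta)/\log 3Q\rfloor$ gives $\log\mathcal N(\eta)\le Cd_0\log^2(3Q)$.

The half-gaps of the triples in this pattern lie in $[\eta/4,5/2]$. Since $\sum_{l\ge0}\frac34 4^{-l}=1$, there is an $l$ such that $d\ge\frac34 4^{-l}d_0$ of them lie in $[2^l\eta/4,2^{l+1}\eta/4)$. Keep these triples, let $r_j$ be their midpoints, and put $\gamma=\frac38 2^l\eta$. This is a cube, and $\gamma^2d\ge c\eta^2d_0$. ∎

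**Lemma A.2.** *For every $N\ge2$ there are points $z_1,\dots,z_N$ such that, with $\eta_l=2^{2-l}$ and for all $k\ge1$,*
$$
\mathfrak R_N\le\frac2{\sqrt N}+\eta_k+6\sum_{l=1}^k\eta_l\sqrt{\frac{\log\mathcal N(\eta_l)}N}.
$$

*Proof.* Choose points attaining $\mathfrak R_N$ up to $N^{-1/2}$. Subtracting $\psi(z_0)$ changes the Rademacher average by at most $N^{-1/2}$. Largest $\eta_l$-separated sets are $\eta_l$-nets, and $\mathcal N(\eta_0)=1$. Chain along these nets. The $l$th link takes at most $\mathcal N(\eta_l)^2$ values, each of maximum norm at most $3\eta_l$. The sub-Gaussian maximal inequality gives the result. ∎

## A.2 Lower bound in a randomized trial

**Theorem A.1.** *There is $c_0\in(0,e^{-3}]$, depending only on $\alpha$, with the following property. Let $\Psi$ have a $(d,\gamma,\delta)$-cube. Let $J\ge1$ and $K\ge2$ be integers, let $m=\lfloor d/(J+1)\rfloor\ge1$ and $b\in(0,1]$, and put $\lambda=nb^2/(mK)$. If*
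$$
\max\big\{\lambda,\ m(e\lambda)^{(K+1)/2},\ \sqrt n\,3^{-J},\ \sqrt n\,\delta/\gamma\big\}\le c_0,
$$
*then $\rho_n^*\ge c\gamma b/K$. This remains true under the restrictions of Theorem 3.1(iii).*

*Proof.* **Step 1: the design.** Form $m$ blocks of $J+1$ cube points, and write $z_{ij},r_{ij},x_{ij}$ for the $j$th point of block $i$. A homogeneous system of $J$ equations in $J+1$ unknowns has a nonzero solution. Hence there are weights $p_{ij}\ge0$ and signs $e_{ij}$ with
$$
\sum_jp_{ij}=1,\qquad\sum_jp_{ij}e_{ij}x_{ij}^l=0\quad(l=1,\dots,J).\tag{A.1}
$$
For $\mu\in[-1,1]^m$ and a density $f$, define $P_{\mu,f}$ as follows. The instrument $W\in\{0,1\}$ is a fair coin.

- If $W=0$, then $Z=z_0$ and $Y/\gamma$ has density $f$.
- If $W=1$, draw $i$ uniformly, draw $j$ with probability $p_{ij}$, and draw a sign $S$ with mean $e_{ij}\mu_i$. Put $Z=z_{ij}$ and $Y=r_{ij}+\gamma(S+G)$.

Let $\mathbb E_0$ and $\mathbb E_1$ denote expectations when the $\mu_i$ are i.i.d. from the priors $\Pi_0$ and $\Pi_1$ of Lemma A.4, and put $b_*=\tau b/(2K)$.

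**Step 2: exactly separable laws.** Given $\mu$, put $s_{ij}=e_{ij}\,\mathrm{sgn}(\mu_i)$, with $s=1$ at unused cube points. Define
$$
v_{ij}=\{\psi_s(z_{ij})-\psi_s(z_0)-r_{ij}\}/\gamma,
$$
so that $|v_{ij}-x_{ij}s_{ij}|\le\delta/\gamma$. With $g_\pm(y)=\{\phi(y-1)\pm\phi(y+1)\}/2$, the density of $S+G-v_{ij}$ in the treated arm is
$$
f_\mu=\frac1m\sum_{i,j}p_{ij}\big\{g_+(\cdot+v_{ij})+e_{ij}\mu_i\,g_-(\cdot+v_{ij})\big\}.
$$
Under $P_{\mu,f_\mu}$, the variable $\{Y-\psi_s(Z)+\psi_s(z_0)\}/\gamma$ has density $f_\mu$ in both arms. Therefore $P_{\mu,f_\mu}\in\mathcal S(\Psi)$.

**Step 3: the control arm reveals little.** For $|t|\le1$, put
$$
f_i(t)=\sum_jp_{ij}\big\{g_+(\cdot+x_{ij}e_{ij}\,\mathrm{sgn}\,t)+e_{ij}t\,g_-(\cdot+x_{ij}e_{ij}\,\mathrm{sgn}\,t)\big\},\qquad \bar f=\frac1m\sum_i\mathbb E_0f_i(\mu_i).
$$
We use the Hilbert norm $\|f\|_\star^2=\int f^2(y)e^{y^2/2+3|y|}\mathrm dy$. The density $\bar f$ is a mixture of $\phi(\cdot-u)$ with $|u|\le3$, so $\bar f(y)\ge ce^{-y^2/2-3|y|}$. Thus $\chi^2(f_\mu,\bar f)\le C\|f_\mu-\bar f\|_\star^2$.

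For complex $|v|\le4$, we have $|g_\pm(y+v)|\le Ce^{-y^2/2+5|y|}$. By Cauchy's estimate, the $l$th Taylor coefficient of $v\mapsto g_\pm(\cdot+v)$ has norm at most $C4^{-l}$. These maps are therefore bounded and Lipschitz on $[-2,2]$, and
$$
\Big\|f_\mu-\frac1m\sum_if_i(\mu_i)\Big\|_\star\le C\delta/\gamma .
$$
Expand the $g_+$ part of $f_i(t)$ in its Taylor series. The even terms do not depend on $\mathrm{sgn}\,t$. The odd terms of order $l\le J$ vanish by (A.1). The remaining terms have total norm at most $C\sum_{l>J}4^{-l}(4/3)^l$. Hence
$$
\|f_i(t)-f_i(0)\|_\star\le C(|t|+3^{-J}).
$$
The $f_i(\mu_i)$ are independent and $\mathbb E_0\mu_i^2\le b^2/K$, so
$$
\mathbb E_0\|f_\mu-\bar f\|_\star^2\le C\Big(\frac{b^2}{mK}+9^{-J}+\frac{\delta^2}{\gamma^2}\Big).
$$
The Kullback–Leibler divergence is at most the $\chi^2$ divergence. Pinsker's inequality then gives
$$
\big\|\mathbb E_0P^n_{\mu,f_\mu}-\mathbb E_0P^n_{\mu,\bar f}\big\|_{\rm TV}\le C\big(\sqrt\lambda+\sqrt n\,3^{-J}+\sqrt n\,\delta/\gamma\big).
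$$

**Step 4: the treated arm reveals little.** Under $P_{\mu,\bar f}$, an observation is generated from the label $(W,i,j)$ and the sign $S$ by a randomization that does not depend on $\mu$. By Lemma A.5,
$$
\big\|\mathbb E_0P^n_{\mu,\bar f}-\mathbb E_1P^n_{\mu,\bar f}\big\|_{\rm TV}\le2m(e\lambda)^{(K+1)/2}.
$$
For small $c_0$, the distances in Steps 3 and 4 add up to at most $4\tau$.

**Step 5: separation from all separable models.** We have
$$
\int e^{\mathrm i\pi y/2}g_+(y)\,\mathrm dy=0,\qquad\int e^{\mathrm i\pi y/2}g_-(y)\,\mathrm dy=\mathrm ie^{-\pi^2/8}.
$$
Since $\sin(\pi x_{ij}/2)\ge\sqrt3/2$ and $\mathbb E_0|\mu_i|\ge b_*/2$,
$$
\mathrm{Re}\int e^{\mathrm i\pi y/2}\bar f(y)\,\mathrm dy=\frac{e^{-\pi^2/8}}m\sum_{i,j}p_{ij}\sin\Big(\frac{\pi x_{ij}}2\Big)\mathbb E_0|\mu_i|\ge e^{-\pi^2/8}\frac{\sqrt3}4b_* .
$$
Put $\omega=\pi/(2\gamma)$. Under $P_{\mu,\bar f}$, for every Borel $\psi$,
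$$
\big|\mathbb E[e^{\mathrm i\omega U_\psi}|W=0]\big|\ge e^{-\pi^2/8}\frac{\sqrt3}4b_*,\qquad\big|\mathbb E[e^{\mathrm i\omega U_\psi}|W=1]\big|\le\frac{e^{-\pi^2/8}}m\sum_i|\mu_i| .
$$
The first bound holds because $\psi(Z)$ is constant in the control arm. The second follows by conditioning on $(i,j)$.

By Markov's inequality, $m^{-1}\sum_i|\mu_i|\le b_*/4$ with probability at least $1-2\tau$ under $\Pi_1$. On this event,
$$
\big|\mathrm{Cov}(e^{\mathrm i\omega U_\psi},\mathbf 1_{\{W\le0\}})\big|\ge cb_*\quad\text{for every Borel }\psi.\tag{A.2}
$$
Apply Proposition 2.1(iii) to the real and imaginary parts, which are $\omega$-Lipschitz functions of $U_\psi$. This gives $D_*(P_{\mu,\bar f})\ge c\gamma b_*$, and the lower bound follows.

**Step 6: completeness and monotonicity.** Mix each law, with a small weight $\zeta$, with the following component. The dose $Z$ is uniform on its finite support, and $W\in\{2,3,\dots\}$ is the index of this dose. Under the null, let $Y=\psi_s(Z)+U$, with $U$ drawn independently from the common law of the residual. Under the alternative, keep the law of $Y$ given $Z$.

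The instrument is now complete, and the null laws remain in $\mathcal S(\Psi)$. The total variation distance changes by at most $2n\zeta$, and the covariance in (A.2) changes by at most $C\zeta$, uniformly in $\psi$. Both changes are harmless for small $\zeta$.

Under the alternative, $Y\perp\!\!\!\perp W\mid Z$, and $F_{Y|Z}$ is continuous and strictly increasing in $y$. Hence $\varepsilon=F_{Y|Z}(Y|Z)$ is independent of $W$, and $Y$ is strictly increasing in $\varepsilon$. Finally, all laws above can be realized with $|Y|\le13+4|G|$, so they belong to $\mathcal P$. ∎

## A.3 Proofs of main results

*Proof of Proposition 2.1.* The integrand in $D(P,\psi)$ is $|\mathrm{Cov}(\mathbf 1_{\{U_\psi\le u\}},\mathbf 1_{\{W\le w\}})|$. Part (i) follows by right-continuity in $u$. In (ii), the integrand is at most $\mathbb E|\mathbf 1_{\{U+H\le u\}}-\mathbf 1_{\{U\le u\}}|$, which integrates to $\mathbb E|H|$. For (iii), Fubini's theorem gives
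$$
\mathrm{Cov}\big(a(U_\psi),\mathbf 1_{\{W\le w\}}\big)=-\int a'(u)\{F_{U_\psi W}(u,w)-F_{U_\psi}(u)F_W(w)\}\,\mathrm du ,
$$
and we maximize over $|a'|\le1$. ∎

*Proof of Proposition 2.2.* Fix $\zeta>0$. Let $V$ be uniform on $[-B,B]$ and independent of the data. The law of $(Y-V,W)$ is within $\mathbb E\min\{1,|Y|/(2B)\}$ of the product law of $(-V,W)$. This distance is below $\zeta$ for large $B$.

By Lemma A.6(i), the law of $(U_\psi,W)$ is within $2\zeta$ of this product law for some $\psi$, which can be taken affine on each cube of a grid. Modify $\psi$ near the faces of the cubes and outside a large ball, on a set of $P_Z$-probability at most $\zeta$, so that $\psi\in C_c^\infty$. Lemma A.6(ii) gives $Q\in\mathcal S(C_c^\infty)$ with $\|P-Q\|_{\rm TV}\le6\zeta$. The rejection probabilities under $P$ and $Q$ differ by at most $6n\zeta$, and $\zeta$ is arbitrary. ∎

*Proof of Theorem 3.1.* **Level.** Both $D(P_n,\psi)$ and $c_n(\psi)$ are continuous in the vector of residuals, so $T_n$ is measurable. If $U_{\psi_0}\perp\!\!\!\perp W$ with $\psi_0\in\Psi$, then $T_n>0$ implies $D(P_n,\psi_0)>c_n(\psi_0)$. This event has probability at most $\alpha$ by exchangeability.

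**Critical values.** Put $\Sigma^2=n^{-1}\sum_i(2+|Y_i|)^4$, and fix $\psi$ and $u$. Let $k$ be the number of residuals above $u$ if $u\ge0$, and the number at most $u$ if $u<0$. Then $k/n\le\Sigma^2(1+|u|)^{-4}$.

Under a random permutation, the integrand of $D(P_n^\pi,\psi)$ equals $(k/n)|\hat F_k(w)-\hat F_W(w)|$. Here $\hat F_k$ is the empirical distribution function of $k$ draws without replacement from $W_1,\dots,W_n$. Convex functions of sums have smaller expectations without replacement than with replacement (van der Vaart and Wellner, 1996, Proposition A.1.9). Together with the Vapnik–Chervonenkis bound for orthants, this gives $\mathbb E_\pi\|\hat F_k-\hat F_W\|_\infty\le Ck^{-1/2}$ for $k\ge1$. Integrating in $u$ and using Markov's inequality,
$$
\sup_\psi c_n(\psi)\le C\Sigma/\sqrt n.\tag{A.3}
$$

**Uniform convergence.** We first compare Gaussian and Rademacher averages. Put $R(k)=k\mathfrak R_k$, which is nondecreasing by Jensen's inequality. Repeating each of $k\le n$ points $\lfloor n/k\rfloor$ times, the Jensen and Khintchine inequalities give $R(k)\le C\sqrt{k/n}\,R(n)$.

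For independent standard normal $\xi_i$, write $\xi_i=\sigma_i\int_0^\infty\mathbf 1_{\{|\xi_i|>t\}}\mathrm dt$. Then, for any points $z_i$,
$$
\mathbb E\sup_\psi\sum_i\xi_i\psi(z_i)\le\int_0^\infty\mathbb E R\big(\#\{i:|\xi_i|>t\}\big)\,\mathrm dt\le CR(n)\int_0^\infty\sqrt{\Pr(|\xi_1|>t)}\,\mathrm dt\le CR(n).
$$
By symmetrization and Lemma A.3 with unit weights,
$$
\mathbb E\sup_{\psi,a,\iota}\big|(P_n-P)[a(U_\psi)\iota(W)]\big|\le C(\mathfrak R_n+n^{-1/2}),
$$
where $\iota$ ranges over orthant indicators and the constant one. We also have $|Pa(U_\psi)|\le1+M$ and $\mathbb E\|\hat F_W-F_W\|_\infty\le Cn^{-1/2}$. Proposition 2.1(iii) therefore yields
$$
\mathbb E\sup_\psi|D(P_n,\psi)-D(P,\psi)|\le C(\mathfrak R_n+n^{-1/2}).\tag{A.4}
$$
If $T_n\le0$, the suprema in (A.3) and (A.4) add up to at least $D_\Psi(P)$. Markov's inequality proves (i) and the upper bound in (ii).

**Lower bound of order $n^{-1/2}$.** Fix $\psi_0\in\Psi$ and two points $z_0\neq z_1$. Let $W$ be a fair coin, $Z=z_W$, and $Y=\psi_0(Z)+(1+\theta W)G$. The value $\theta=0$ gives a null law.

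For $\theta>0$ and any $\psi$, apply Proposition 2.1(iii) to the absolute deviation from the mean residual of the control arm. This gives $D_*\ge\theta\,\mathbb E|G|/4$. The Kullback–Leibler divergence between the two samples is at most $Cn\theta^2$, so $\rho_n^*\ge cn^{-1/2}$. These laws satisfy the restrictions in (iii).

**Lower bound of order $\mathfrak R_n/\log^3n$.** By the previous bound, we may assume that $\sqrt n\,\mathfrak R_n\ge C_1\log^3n$ for a large constant $C_1$. Since $\mathfrak R_n\le1$, this also makes $n$ as large as needed.

Use Lemma A.2 with $N=n$ and $\eta_k\in[n^{-1/2},2n^{-1/2})$. It gives an $\eta\ge n^{-1/2}$ with
$$
\eta\sqrt{\log\mathcal N(\eta)}\ge c\sqrt n\,\mathfrak R_n/\log n .
$$
Lemma A.1 with $\delta=n^{-2}$ then gives a cube with $d\le n$, $\gamma\ge cn^{-1/2}$, and
$$
\gamma\sqrt d\ge c\sqrt n\,\mathfrak R_n/\log^2n .
$$
Take $J=K=\lceil2\log n\rceil$. Since $\gamma\le4$ and $C_1$ is large, we have $d\ge K+1$, and hence $d/4\le mK\le n$. Put $b^2=c_0mK/n\le1$. Then $\lambda=c_0$ and $m(e\lambda)^{(K+1)/2}\le ne^{-K}\le1/n$. The other two conditions of Theorem A.1 hold for large $n$. Therefore
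$$
\rho_n^*\ge c\gamma\sqrt{d/n}\,/\log n\ge c\,\mathfrak R_n/\log^3n .
$$

**Lower bound of order $r=\limsup_N\mathfrak R_N$.** Suppose that $r>0$, and fix $n$. Use Lemma A.2 with $\eta_k\in[r/4,r/2)$. For arbitrarily large $N$, it gives an $\eta\ge r/4$ with $\log\mathcal N(\eta)\ge c(r)N$, where $c(r)>0$.

For any fixed small $\delta$, Lemma A.1 then gives cubes with $\gamma\ge3r/32$ and arbitrarily large $d$. Take $K=3$ and $b=1$. Choose $J$ large and $\delta$ small, and then let $d\to\infty$. Both $\lambda=n/(3m)$ and $m(e\lambda)^2$ tend to zero, so Theorem A.1 gives $\rho_n^*\ge cr$.

This proves (ii). Part (iii) follows because every construction above satisfies its restrictions. ∎

*Proof of Proposition 4.1.* Assumption 4.1 implies that every $P_z$ is dominated by the law of $(Y,W)$, so Lemma A.6 applies. Let $D(P,\kappa)$ be defined as $D(P,\psi)$, with $Y-V$ in place of $U_\psi$. Lemma A.6(i), Proposition 2.1(iii), and the moment bound show that $D(P,\kappa)$ is a limit of values $D(P,\psi)$ with $\psi\in\mathcal B$. Hence
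$$
D_{\mathcal B}(P)=\inf_\kappa D(P,\kappa).\tag{A.5}
$$
Thus (c) implies (a). It implies (b) by both parts of Lemma A.6.

For every $\psi\in\mathcal B$, the left side of (2) is at most $\mathbb Eg(U_\psi,W)$. This expectation is at most $C_gD(P,\psi)$. It is also at most $C_g\|P-Q\|_{\rm TV}$ whenever $U_\psi\perp\!\!\!\perp W$ under $Q$. So each of (a) and (b) implies (d).

Finally, suppose that (c) fails. Identify kernels with laws on $[0,1]^p\times[-1,1]$ whose first marginal is uniform. These form a convex and weakly compact set. For each $g\in\mathcal G$, the map $\kappa\mapsto\mathbb Eg(Y-V,W)$ is affine and continuous, and these maps have no common zero. By compactness, finitely many of them have no common zero. By separation in a Euclidean space, some $g\in\mathcal G$ has $\min_\kappa\mathbb Eg(Y-V,W)>0$. By measurable selection, this minimum equals the left side of (2). So (d) fails. ∎

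*Proof of Theorem 4.1.* **Upper bound.** Put $\hat P_z=n^{-1}\sum_ik_h(z,Z_i)\delta_{(Y_i,W_i)}$, and let
$$
\Delta(z)=\sup_{a\in\mathcal A,\,\iota,\,|v|\le1}\big|(\hat P_z-P_z)[a(Y-v)\iota(W)]\big| .
$$
Then
$$
\sup_\kappa|\hat D(\kappa)-D(P,\kappa)|\le2\int\Delta(z)\,\mathrm dz+(1+M)\|\hat F_W-F_W\|_\infty .
$$
The bias in $\Delta(z)$ is at most $Ch^\beta$, by Assumption 4.1 and piecewise polynomial approximation. For the centered part, use symmetrization and Lemma A.3, with constant functions $\psi$ and weights $k_h(z,Z_i)$. Its expectation is at most
$$
Cn^{-1/2}\big\{\mathbb E\,k_h^2(z,Z)(2+|Y|)^4\big\}^{1/2}.
$$
Since $\int k_h^2(z,z')\mathrm dz\le Ch^{-p}$, Jensen's inequality gives
$$
\mathbb E\sup_\kappa|\hat D(\kappa)-D(P,\kappa)|\le C\{h^\beta+(nh^p)^{-1/2}\}\le Ch^\beta .
$$
The claim follows from (A.5) and Markov's inequality.

**Lower bound.** Fix a nonzero smooth function $\chi$, compactly supported in $(0,1)^p$, with $|\chi|\le1$. Take it antisymmetric about $z_1=1/2$ and nonnegative for $z_1>1/2$. Let $\chi_i$ be its rescaled copy on the $i$th of the $m=h^{-p}$ cubes. Put $\mu(z)=\sum_i\mu_i\chi_i(z)$, using the priors of Lemma A.4 with $K=\lceil2\log n\rceil$ and $b=c_1h^\beta$.

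Define $P_{\mu,\theta}$ as follows. The regressor $Z$ is uniform. Given $Z$, the instrument $W$ is a sign with mean $\mu(Z)$. Given $(Z,W)$, the variable $S$ is a sign with mean $W\theta$, and $Y=S+G$. For small $c_1$, the Hölder norm of $\mu$ is at most one, and Assumption 4.1 holds.

Let $\psi$ equal $\mathrm{sgn}(\mu_i)$ on the right half of cube $i$ and $-\mathrm{sgn}(\mu_i)$ on the left half. Put
$$
\theta(\mu)=\|\mu\|_{L_1}=\|\chi\|_{L_1}\,m^{-1}\sum_i|\mu_i| .
$$
Under $P_{\mu,\theta(\mu)}$ and given $W$, the signs $S$ and $\psi(Z)$ are independent with common mean $W\theta(\mu)$. The law of their difference depends only on $\theta(\mu)^2$. Hence $P_{\mu,\theta(\mu)}\in\mathcal S(\mathcal B)$.

Put $\bar\theta=\mathbb E_0\theta(\mu)\ge\|\chi\|_{L_1}b_*/2$. The average Kullback–Leibler divergence between $P^n_{\mu,\theta(\mu)}$ and $P^n_{\mu,\bar\theta}$ is at most
$$
Cn\,\mathrm{Var}_0\,\theta(\mu)\le Cnb^2/m\le Cc_1^2 .
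$$
Under $P_{\mu,\bar\theta}$, the law of $Y$ given $(Z,W)$ does not depend on $\mu$. Lemma A.5, with label $Z$ and sign $W$, shows that the two mixtures of $P^n_{\mu,\bar\theta}$ are within $2me^{-K}\le C/n$. The total distance is below $8\tau$ for small $c_1$ and large $n$.

Under $P_{\mu,\bar\theta}$, every $\psi\in\mathcal B$ satisfies
$$
2D(P_{\mu,\bar\theta},\psi)\ge\mathbb E[WU_\psi]=\bar\theta-\int\psi\mu\ge\bar\theta-\|\mu\|_{L_1}.
$$
Under $\Pi_1$, the right side is at least $\|\chi\|_{L_1}b_*/4\ge ch^\beta/\log n$ with probability at least $1-2\tau$. ∎

## A.4 Auxiliary technical results

**Lemma A.3.** *Fix points $(y_i,z_i,w_i)$ and real weights $k_i$, and put $\Sigma^2=n^{-1}\sum_ik_i^2(2+|y_i|)^4$. Let $\iota$ range over orthant indicators and the constant one, and let the $\xi_i$ be independent standard normal. Then*
$$
\mathbb E\sup_{\psi\in\Psi,\,a\in\mathcal A,\,\iota}\Big|\frac1n\sum_i\sigma_ik_i\,a(y_i-\psi(z_i))\,\iota(w_i)\Big|\le C\,\mathbb E\sup_{\psi\in\Psi}\frac1n\sum_i\xi_ik_i\psi(z_i)+\frac{C\Sigma}{\sqrt n}.
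$$

*Proof.* We use three facts about the functional $\gamma_2$; see Talagrand (2014, Chapter 2). A centered process with sub-Gaussian increments has expected supremum at most $C\gamma_2$. For a Gaussian process with its canonical metric, the reverse inequality holds. Finally, $\gamma_2$ is at most a constant times Dudley's entropy integral.

The absolute value can be dropped because $\mathcal A=-\mathcal A$. Put $\|a\|_\circ=\sup_u|a(u)|/(1+|u|)^2$. Then
$$
|a(y-\psi)\iota-\tilde a(y-\tilde\psi)\tilde\iota|\le|\psi-\tilde\psi|+(2+|y|)^2\|a-\tilde a\|_\circ+(1+|y|)\,|\iota-\tilde\iota| .
$$
The process therefore has sub-Gaussian increments for $n^{-1/2}$ times the sum of the three corresponding weighted empirical $L_2$ metrics. Taking products of admissible partitions bounds its $\gamma_2$ functional by a constant times the sum of the three functionals.

The first functional is bounded by the Gaussian term. For the second, $a(u)/(1+|u|)^2$ is a 3-Lipschitz function of $u/(1+|u|)\in(-1,1)$ and vanishes at zero. So $\mathcal A$ has $\|\cdot\|_\circ$-entropy at most $C/\eta$ at scale $\eta$. For the third, orthants have polynomial covering numbers in $L_2$ of any probability measure. The last two functionals thus contribute at most $C\Sigma/\sqrt n$. ∎

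**Lemma A.4.** *Let $K\ge2$, $b\in(0,1]$, and $b_*=\tau b/(2K)$. There are symmetric laws $\Pi_0,\Pi_1$ on $[-b,b]$ with the same first $K$ moments, such that*
$$
\mathbb E_0|\mu|\ge b_*/2,\qquad\mathbb E_1|\mu|\le\tau b_*/2,\qquad\mathbb E_0\mu^2\le b^2/K .
$$

*Proof.* Put $A=2K/\tau$. For a polynomial $r$ of degree at most $K$, Bernstein's inequality states that $|r'(x)|\le K(A^2-x^2)^{-1/2}\sup_{[-A,A]}|r|$. If $r$ is odd, this gives $\sup_{[0,1]}|r|\le\tau\sup_{[0,A]}|r|$. Since $\tau<1$, it follows that $|r(1)|\le\tau\sup_{[1,A]}|r|$.

By the Hahn–Banach and Riesz theorems, there is a signed measure on $[1,A]$, of total variation at most $\tau$, that represents $r\mapsto r(1)$ on these odd polynomials. Dividing it by $x$ gives a signed measure $\nu=\nu_+-\nu_-$ with
$$
\int x\,\mathrm d|\nu|\le\tau,\qquad\int x^l\,\mathrm d\nu=1\quad\text{for even }l\in[2,K].
$$
Let $|\mu|/b_*$ have law $(\delta_1+\nu_-)/2$ under $\Pi_0$ and $\nu_+/2$ under $\Pi_1$, with the remaining mass placed at zero. Attach a fair sign. The moments match, and the two bounds on $\mathbb E|\mu|$ are immediate. Finally, $\mathbb E_0\mu^2=\mathbb E_1\mu^2\le b_*^2A\tau/2\le b^2/K$. ∎

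**Lemma A.5.** *Let $\mu_1,\dots,\mu_m$ be i.i.d. from $\Pi_0$ or from $\Pi_1$. Given $\mu$, consider $n$ i.i.d. pairs of a label $X$ and a sign $S$. The law of $X$ does not depend on $\mu$. The label determines a group $i\in\{0,\dots,m\}$ and a number $t\in[-1,1]$, and each group $i\ge1$ has probability at most $1/m$. Given $X$, the sign has mean $t\mu_i$, where $\mu_0=0$. If $\lambda=nb^2/(mK)\le e^{-3}$, then the two mixture laws are within $2m(e\lambda)^{(K+1)/2}$ in total variation.*

*Proof.* Given the labels, both laws are products over the groups. In a group with $N_i$ observations, the density of the signs with respect to the uniform law is
$$
\sum_{I}\mathbb E[\mu^{|I|}]\prod_{j\in I}t_jS_j ,
$$
where $I$ ranges over subsets of these observations. The products of signs are orthonormal, and the terms with $|I|\le K$ are the same under both priors. The total variation distance in this group is therefore at most $\{\sum_{l>K}\binom{N_i}lb^{2l}\}^{1/2}$.

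Now $\mathbb E\binom{N_i}l\le(n/m)^l/l!$, and
$$
\sum_{l>K}\frac{(K\lambda)^l}{l!}\le\sum_{l>K}(e\lambda)^l\le2(e\lambda)^{K+1}.
$$
Apply Jensen's inequality and sum over the groups. ∎

**Lemma A.6.** *(i) Suppose that the law of $Z$ given $(Y,W)$ has a Lebesgue density. Given the data, let $V\in[-B,B]$ have law $\kappa(\cdot|Z)$. Then there are Borel functions $\psi_k$ with values in $[-B,B]$ such that the law of $(U_{\psi_k},W)$ converges to that of $(Y-V,W)$ in total variation.*

*(ii) For any $P$, any $\psi$, and any law $\nu$ on $\mathbf R$, there is $Q\in\mathcal S(\{\psi\})$ with $\|P-Q\|_{\rm TV}\le2\|P_{U_\psi W}-\nu\otimes P_W\|_{\rm TV}$.*

*Proof.* (i) Obtain $P^{(k)}$ from $P$ by redrawing $Z$ uniformly within its dyadic cube of side $2^{-k}$. Averages over dyadic cubes converge in $L_1$, so $\|P^{(k)}-P\|_{\rm TV}\to0$. On each cube, choose $\psi_k$ so that its distribution under the uniform law is the average of $\kappa(\cdot|z)$ over that cube. Under $P^{(k)}$, the pairs $(U_{\psi_k},W)$ and $(Y-V,W)$ have the same law. Under $P$, their laws are therefore within $2\|P^{(k)}-P\|_{\rm TV}$.

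(ii) Draw $(U,W)$ from $P_{U_\psi}\otimes P_W$. Draw $Z$ from a version of its conditional law given $(U_\psi,W)$ under $P$, and put $Y=\psi(Z)+U$. The resulting law $Q$ is separable, and $\|P-Q\|_{\rm TV}=\|P_{U_\psi W}-P_{U_\psi}\otimes P_W\|_{\rm TV}$. The triangle inequality completes the proof. ∎
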